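\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\title[Equicontinuous foliated spaces]{Homogeneity and arithmeticity of equicontinuous foliated spaces with locally symmetric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact connected foliated space whose leaves are locally isometric to a symmetric space $X$ of non-compact type with no hyperbolic plane factor. We show that $M$ is equicontinuous if and only if it is a quotient $\Gamma\bs(X\times T)$, where $T$ is a proper metric space and $\Gamma$ acts diagonally by isometries. If the leaves are dense, then $T$ is a homogeneous space of a locally compact group $G$ and $\Gamma$ is a lattice in $\Isom(X)\times G$. For irreducible $X$, either $M$ is a suspension or $\Gamma$ is arithmetic. Nothing is assumed about the topology of the transversals, and plane factors are allowed under an irreducibility condition. This extends theorems of Zimmer and of Meigniez and Nozawa on Lie foliations, and answers a problem posed by the latter two authors.
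\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Let $M$ be a compact \emph{foliated space}. Thus $M$ is a compact metrizable space covered by finitely many charts $U_i\cong D^n\times T_i$, where $D^n$ is an open ball and the $T_i$ are locally compact metric spaces, and the changes of coordinates have the form
\[
   (u,t)\mapsto (f_{ij}(u,t),\,h_{ij}(t)).
\]
The space is \emph{minimal} if every leaf is dense. It is \emph{equicontinuous} if the atlas can be chosen with the following property: for every $\eps>0$ there is $\delta>0$ such that every finite composition of the maps $h_{ij}$ takes $\delta$-close points of its domain to $\eps$-close points. This notion goes back to Sacksteder \cite{Sa}; see \cite{AC} and \cite{CH}. Examples are Riemannian foliations of closed manifolds, among them Lie foliations, and inverse limits of towers of finite coverings.

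The geometry of the leaves can force such a foliation to be algebraic. Zimmer \cite{Z2} proved an arithmeticity theorem for minimal Lie foliations whose leaves are symmetric spaces of non-compact type without rank one factors. Meigniez and Nozawa \cite{MN} showed that a minimal Lie foliation with locally symmetric leaves of non-compact type, without hyperbolic plane factors, is smoothly conjugate to a homogeneous one up to a finite covering. They also obtained a rigidity theorem for Riemannian foliations. In \cite[Problem 7]{MN} they ask for a study of the rigidity of equicontinuous foliated spaces with locally symmetric leaves.

A Lie foliation comes with a transverse group, a developing map and a holonomy homomorphism. For a foliated space these have to be constructed. When the transversals are totally disconnected, Clark and Hurder \cite{CH} showed that a connected equicontinuous $M$ is an inverse limit of finite coverings of a closed manifold. For general transversals there is the topological Molino theory of \cite{AM}. It describes the holonomy pseudogroup by local groups and assumes a quasi-analyticity condition, which can fail \cite{HL}. In this paper we determine the global structure of $M$ without any assumption of this kind.

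We use the following terminology.
\begin{itemize}
\item $X=X_1\times\dots\times X_k$ is a symmetric space of non-compact type with irreducible factors $X_i$, scaled so that homothetic factors are isometric. We write $L=\Isom(X)$. Its identity component is $L^\circ=L_1\times\dots\times L_k$, and we put $L_i'=\prod_{j\ne i}L_j$.
\item $M$ is \emph{modelled on} $X$ if it carries a Riemannian metric along the leaves, for which every leaf is locally isometric to $X$. As usual, the metric and the maps $f_{ij}$ are smooth along the leaves, with derivatives continuous on $M$. The scaling convention can always be met by replacing the metric with minus its Ricci tensor.
\item $P$ is the space of all Riemannian covering maps $p$ from $X$ onto a leaf of $M$. The group $L$ acts on $P$ on the right by $pl=p\circ l$.
\item $M$ is \emph{admissible} if for every factor $X_i$ which is a hyperbolic plane, and every $p\in P$, the closure of $pL_i'$ contains $pL_i$. If $X$ has no hyperbolic plane factor, every $M$ is admissible.
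\item An \emph{isomorphism} of spaces modelled on $X$ is a homeomorphism which maps each leaf isometrically onto a leaf.
\end{itemize}

\begin{thm}\label{T:main}
Let $M$ be a compact connected admissible foliated space modelled on $X$. Then $M$ is equicontinuous if and only if it is isomorphic to
\[
   \Gamma\bs(X\times T),
\]
where $T$ is a proper metric space, $\Gamma$ is a subgroup of $L$ acting on $T$ by isometries, the diagonal action on $X\times T$ is free and properly discontinuous, and the leaves are the images of the sets $X\times\{t\}$.
\end{thm}

When the leaves are dense, $T$ and $\Gamma$ can be identified.

\begin{thm}\label{T:arith}
Let $M$ be a compact, minimal, equicontinuous, admissible foliated space modelled on $X$. Then there are a locally compact group $G$, a compact subgroup $H$, a compact normal subgroup $N$, and a cocompact lattice $\Gamma\subset L\times G$ projecting injectively to $L$ and densely to $G$, such that:
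\begin{itemize}
\item[(a)] $M$ is isomorphic to $\Gamma\bs(X\times G/H)$.
\item[(b)] $S=G/N$ is a Lie group with finitely many components, and $\Gamma$ is a cocompact lattice in $L\times S$. The group $S^\circ$ is semisimple (possibly trivial), center-free and without compact factors.
\item[(c)] A finite index subgroup of $\Gamma$ is a product of irreducible lattices in subproducts of $L^\circ\times S^\circ$. Each of these lattices involves a factor of $L^\circ$, and each one that involves a factor of $S^\circ$ is arithmetic.
\end{itemize}
\end{thm}

\begin{cor}\label{C:dichotomy}
Let $X$ be irreducible and not a hyperbolic plane, and let $M$ be a compact minimal equicontinuous foliated space modelled on $X$. In the notation of Theorem~\ref{T:arith}, one of the following holds.
\begin{itemize}
\item[(a)] $G$ is compact, $\Gamma$ is a cocompact lattice in $L$, and $M$ is the suspension of the $\Gamma$-action on $G/H$.
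\item[(b)] $\Gamma$ is an irreducible arithmetic lattice in $L\times S$, and $M$ maps onto the orbifold $\Gamma\bs(X\times Y)$, where $Y$ is the symmetric space of $S$. The fibers are finite quotients of a homogeneous space of a compact group.
\end{itemize}
\end{cor}

The main theorem of \cite{CH} identifies the topologically homogeneous foliated spaces with totally disconnected transversals. For locally symmetric leaves we obtain a counterpart with arbitrary transversals.

\begin{cor}\label{C:effros}
Let $M$ be a compact connected admissible foliated space modelled on $X$. If the group of foliated homeomorphisms of $M$ is transitive, then $M$ has the form given in Theorem~\ref{T:main}. If $M$ is also minimal, it has the form given in Theorem~\ref{T:arith}.
\end{cor}

\begin{rems}
(a) The group $G$ need not be a Lie group, nor totally disconnected. The inverse limit of the congruence coverings of an arithmetic Lie foliation has transversals which are locally the product of a ball and a Cantor set. A real hyperbolic lattice which maps onto a non-abelian free group has suspensions with infinite-dimensional transversals.

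(b) Admissible spaces with plane factors exist. An example is the quotient of $\mathbb H^2\times\mathbb H^2\times\PSL_2(\R)$ by a torsion-free irreducible cocompact lattice in $\PSL_2(\R)^3$.

(c) Admissibility cannot be dropped for any $X=\mathbb H^2\times X'$. Take a closed surface $\Sigma$ and a closed manifold $\Sigma'$ modelled on $X'$. Foliate $\Sigma\times\Sigma'\times S^1$ by the fibers over $S^1$, and let the hyperbolic metric of $\Sigma$ move along a non-constant loop in Teichm\"uller space. This equicontinuous foliation has uncountably many isometry types of compact leaves. A space $\Gamma\bs(X\times T)$ has only countably many, because $\Gamma$ is countable. For a minimal non-homogeneous Lie foliation by hyperbolic surfaces see \cite{HMM}.

(d) When $M$ is a manifold we make no claim of transverse smoothness for the isomorphism. For the Lie foliations treated in \cite{MN} the conjugacy obtained there is smooth.
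\end{rems}

The proof does not use Molino theory. Equicontinuity matches any two nearby leaves by a quasi-isometry of their universal coverings. The set of all these matchings is a measure coupling of $L$ with itself, and we show that every matching in it can be straightened to an isometry. Encoding symmetries of an orbit relation by a self-coupling, which is then straightened by a rigidity theorem, is a technique of Furman \cite{Fu}. After straightening, nearby leaves have parametrizations in $P$ which are \emph{uniformly} close. The space $T$ is then found inside $P$, with the uniform distance.

In higher rank the straightening comes from the theorem of Kleiner and Leeb \cite{KL}. In rank one it is a foliated form of Mostow rigidity, of the kind proved by Pansu and Zimmer \cite{PZ} and, for solenoidal manifolds, in \cite{AMV}. We prove the version we need by the double ergodicity argument of Sullivan \cite{Su}. Plane factors require a separate argument with almost periodic functions.

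\subsection*{Organization of the paper}
In section~\ref{S:general} we construct the matchings of nearby leaves and an invariant measure on $P$. Section~\ref{S:coupling} assembles the matchings into a coupling, and section~\ref{S:straight} straightens them. Theorem~\ref{T:main} is proved in section~\ref{S:main}, and the remaining statements in section~\ref{S:arith}.

\section{Generalities}\label{S:general}

From here to the end of section~\ref{S:main}, $M$ is a compact equicontinuous foliated space modelled on $X$. Fix a metric $d$ on $M$ and a point $o\in X$. Let $K\subset L$ be the stabilizer of $o$, and let $d_X$ denote the distance in $X$. We shall often use the fact that an isometry of $X$ at bounded distance from the identity is the identity.

Give $P$ the topology of locally uniform convergence. It is compact by the Arzel\`a--Ascoli theorem, and $L$ acts on it continuously. By the lifting property of coverings,
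\begin{equation}\label{e:lift}
   p(x)=q(y)\quad\Longrightarrow\quad p=qg\ \text{ for some $g\in L$ with $gx=y$}.
\end{equation}
So the $L$-orbits in $P$ correspond to the leaves, and $p\mapsto p(o)$ identifies $P/K$ with $M$. In particular the evaluation maps $P\to M$ are open.

A short leafwise loop lies in a plaque. Hence there is $r>0$ such that $p(x)\ne p(x')$ whenever $p\in P$ and $0<d_X(x,x')\le 4r$. By compactness of $P$ there are $\eps_0>0$ and $r'>0$ such that for all $p\in P$ and $x,x'\in X$
\begin{align}
   d_X(x,x')\le 4r,\ \ d(p(x),p(x'))\le 4\eps_0\quad&\Longrightarrow\quad d_X(x,x')<r, \label{e:gap}\\
   d_X(x,x')\le r'\quad&\Longrightarrow\quad d(p(x),p(x'))<\eps_0/2. \label{e:modulus}
\end{align}

Equicontinuity will be used only through the following standard consequence.

\begin{lem}\label{L:follow}
For every $\eps>0$ there is $\delta(\eps)\in(0,\eps]$ with the following property. If $c:[0,1]\to M$ is a leafwise path and $d(c(0),z)<\delta(\eps)$, then there is a leafwise path $c'$ starting at $z$ with $d(c(s),c'(s))<\eps$ for all $s$.
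\end{lem}

\begin{proof}
Choose compact sets $V_i\subset U_i$ whose interiors cover $M$, and cut $c$ into pieces each of which lies in some $V_i$. In the corresponding chart the $j$-th piece is $(u(s),t_j)$. We take the $j$-th piece of $c'$ to be $(u(s)+e(s),t_j')$. Here $t_j'$ and the initial value of $e$ are dictated by the end of the previous piece, and $e$ decreases linearly to zero.

The composition of maps $h_{ii'}$ which carries $t_1$ to $t_j$ also carries $t_1'$ to $t_j'$. So, given $\eps'>0$, we have $d(t_j,t_j')<\eps'$ as long as the construction can be continued, provided $z$ is close enough to $c(0)$. At the end of each piece the two paths have the same coordinate in $D^n$. If $\eps'$ is small, then $c'$ is at that moment in the next chart, with an error $e$ which tends to zero with $\eps'$, uniformly in $j$. Thus the construction continues to the end. The required bound follows from uniform continuity of the charts near the sets $V_i$.
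\end{proof}

It follows that \emph{every leaf closure is minimal}. Indeed, suppose that $z'$ is in the closure of the leaf of $z$. Take a leafwise path from a point near $z'$ to $z$, and follow it by a path starting at $z'$. This shows that $z$ is in the closure of the leaf of $z'$.

\begin{defn}
For $p,q\in P$ consider the open set
\[
   W(p,q)=\{(x,y)\in X\times X \mid d(p(x),q(y))<\eps_0\}.
\]
A point $(x,y)$ is \emph{$\delta$-close} if $d(p(x),q(y))<\delta$. Put $\delta_0=\delta(\eps_0/2)$. A connected component $C$ of $W(p,q)$ is \emph{tight} if it contains a $\delta_0$-close point. In that case we also call the triple $(p,q,C)$ tight. We write $C_x=\{y\mid (x,y)\in C\}$.
\end{defn}

Lifting the paths of Lemma~\ref{L:follow} through $q$, we see that for $\eps\le\eps_0$:
\begin{equation}\label{e:propagate}
\parbox{.8\textwidth}{if a component $C$ contains a $\delta(\eps)$-close point, then for every $x\in X$ it contains an $\eps$-close point $(x,y)$.}
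\end{equation}

\begin{lem}\label{L:tight}
Let $C$ be a tight component. Then every $C_x$ has diameter at most $r$ and contains a ball of radius $r'$. Any map $\phi:X\to X$ with $\phi(x)\in C_x$ is a quasi-isometry, with constants depending only on $M$.
\end{lem}

\begin{proof}
By \eqref{e:propagate}, for each $x$ there is an $(\eps_0/2)$-close point $(x,y)\in C$. By \eqref{e:modulus}, $C_x$ contains the $r'$-ball about $y$, and $y\in C_{x'}$ whenever $d_X(x,x')\le r'$.

Fix a $\delta_0$-close point $(x_0,y_0)\in C$. Call a path $c'$ a \emph{companion} of a path $c$ if $(c,c')$ is a path in $W(p,q)$ starting at $(x_0,y_0)$. Then $C_x$ is the set of endpoints of companions of paths from $x_0$ to $x$. Two companions of the same path remain at distance less than $r$, because by \eqref{e:gap} their distance cannot lie in $[r,4r]$. By Lemma~\ref{L:follow}, each path $c$ from $x_0$ has a companion such that all points of $(c,c')$ are $(\eps_0/2)$-close. By \eqref{e:modulus}, this is also a companion of every path from $x_0$ which is uniformly within $r'$ of $c$.

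Since $X$ is simply connected, any two points of $C_x$ are therefore linked by a finite sequence in $C_x$ with steps shorter than $r$. By \eqref{e:gap}, two points of $C_x$ at distance less than $2r$ are at distance less than $r$. Induction along the sequence gives the bound on the diameter.

It follows that $d_X(\phi(x),\phi(x'))\le 2r$ when $d_X(x,x')\le r'$. Exchanging the roles of $p$ and $q$ gives a map $\phi'$ with the same property, such that $\phi\phi'$ and $\phi'\phi$ are within $r$ of the identity.
\end{proof}

For a tight triple $\omega=(p,q,C)$ we denote such a map by $\phi_\omega$. The group $L\times L$ acts on tight triples by
\[
   (p,q,C)\cdot(l,l')=\bigl(pl,\ ql',\ (l^{-1}\times l'^{-1})C\bigr),
\]
and $\phi_{\omega\cdot(l,l')}$ is within $r$ of $l'^{-1}\phi_\omega\, l$.

Suppose that $p_n\to p$ and $q_n\to q$, and that components $C_n\subset W(p_n,q_n)$ and $C\subset W(p,q)$ all contain one fixed point. A compact path in $W(p,q)$ lies in $W(p_n,q_n)$ for large $n$. Therefore
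\begin{equation}\label{e:converge}
   \text{every point of $C$ lies in $C_n$ for all large $n$.}
\end{equation}
In this situation we write $(p_n,q_n,C_n)\to(p,q,C)$. If $\omega_n\to\omega$ are tight triples, then $\limsup_n d_X(\phi_{\omega_n}(x),\phi_\omega(x))\le r$ for every $x$.

The next lemma is essentially due to Sacksteder \cite{Sa}. We include the proof, which follows Haar's construction.

\begin{lem}\label{L:measure}
Every $L$-orbit closure in $P$ is the support of an $L$-invariant probability measure.
\end{lem}

\begin{proof}
Replacing $M$ by a leaf closure, we may assume that it is minimal. Suppose $d(z,z')<\delta_0$. Choose $p,q\in P$ with $p(o)=z$ and $q(o)=z'$, let $C$ be the component through $(o,o)$, and put
\[
   \rho(z,z')=\sup_x\inf_{y:\,(x,y)\in C}d(p(x),q(y))+\sup_y\inf_{x:\,(x,y)\in C}d(p(x),q(y)).
\]
This number depends only on the $(L\times L)$-orbit of $(p,q,C)$. It has three properties.
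\begin{itemize}
\item[(i)] $\rho(z,z')$ does not change when $z$ and $z'$ move along leafwise paths which stay at distance less than $\delta_0$.
\item[(ii)] $\rho(z,z')\to0$ uniformly as $d(z,z')\to0$. This follows from \eqref{e:propagate}.
\item[(iii)] If $z_n\to z$, $z_n'\to z'$ and $\rho(z_n,z_n')\to0$, then $z$ and $z'$ lie on one leaf, at leafwise distance at most $r$. This follows from Lemma~\ref{L:tight} and the compactness of $P$.
\end{itemize}

Choose a finite atlas whose charts have diameter less than $\delta_0$, and identify $T_i$ with $\{0\}\times T_i\subset M$. We may take the $T_i$ so small that distinct points of one $T_i$ are never within leafwise distance $r$. Indeed, if two sequences at leafwise distance at most $r$ converge to the same point, then by the choice of $r$ their leafwise distance tends to zero, so they eventually share a plaque.

For a compact set $A\subset\bigsqcup T_i$ and $s>0$, let $n_s(A)$ be the largest size of a subset of $A$ in which distinct points of the same $T_i$ satisfy $\rho\ge s$. By (ii) this number is finite, and it is clearly monotone and subadditive in $A$. By (iii) it is additive on any two disjoint compact sets once $s$ is small. By (i) it is invariant under transverse changes of coordinates.

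Fix a compact set $A_0$ with non-empty interior. By minimality, every compact $A$ is a finite union of compact sets which holonomy carries into $A_0$. So $n_s(A)/n_s(A_0)$ is bounded as $s\to0$. Its limit along an ultrafilter is a non-zero invariant content on compact sets. This content defines a non-zero holonomy invariant Radon measure $\nu$.

The local product of $\nu$ with leafwise volume is a finite measure on $M$. Its $K$-invariant lift to $P$ is locally the product of $\nu$ with Haar measure on the $L$-orbits. It is $L$-invariant because $L$ is unimodular, and it has full support by minimality.
\end{proof}

\section{The coupling defined by nearby leaves}\label{S:coupling}

Put $\delta_1=\delta(\delta_0/2)$. Let $\Omega$ be the set of triples $(p,q,C)$ such that $C$ contains a $\delta_1$-close point. These triples are tight, and $\Omega$ is invariant under $L\times L$. For $x,y\in X$, the open set
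\[
   \{(p,q)\in P\times P\mid d(p(x),q(y))<\delta_1\}
\]
embeds in $\Omega$ by taking the component through $(x,y)$. Countably many of these charts cover $\Omega$, and by \eqref{e:converge} their overlaps are open. They make $\Omega$ a standard Borel space with a countable-to-one map to $P\times P$.

Fix two orbit closures $P_1,P_2\subset P$, with measures $\mu_1,\mu_2$ given by Lemma~\ref{L:measure}. Let $\Omega_{12}$ be the part of $\Omega$ lying over $P_1\times P_2$. It carries the $(L\times L)$-invariant $\sigma$-finite measure $m$ defined by
\[
   \int F\,dm=\iint\sum_C F(p,q,C)\,d\mu_1(p)\,d\mu_2(q).
\]
Since $\mu_1\times\mu_2$ has full support, every point of $\Omega_{12}$ is a limit of points of any given conull set. The next lemma says that each copy of $L$ acts with finite covolume, so that $\Omega_{12}$, when it is not empty, is a measure coupling of $L$ with itself.

\begin{lem}\label{L:coupling}
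Let $Z$ be a standard Borel right $L^\circ$-space. Let $\Theta:\Omega_{12}\to Z$ be a Borel map with
\[
   \Theta(\omega\cdot(l,l'))=\Theta(\omega)\,l\qquad(l\in L^\circ,\ l'\in L).
\]
Then $Z$ carries a finite $L^\circ$-invariant measure with the same null sets as $\Theta_*m$.
\end{lem}

\begin{proof}
Normalize Haar measure on $L$ so that it projects to the volume on $X$. Call a Borel function $\beta\ge0$ on $\Omega_{12}$ a \emph{cutoff} if $\int_L\beta(\omega\cdot(1,l))\,dl=1$ for all $\omega$. One cutoff is
\[
   \beta_0(p,q,C)=\mathbf 1_C(o,o)\,/\vol(C_o).
\]
It is bounded by Lemma~\ref{L:tight}. It is non-zero for at most one $C$ over each pair $(p,q)$, so it is integrable.

Let $F\ge0$ be invariant under $1\times L$, and let $\beta,\beta'$ be cutoffs. Invariance of $m$ and unimodularity of $L$ give
\[
   \int F\beta\,dm=\iint F(\omega)\,\beta(\omega)\,\beta'(\omega\cdot(1,l))\,dl\,dm(\omega)=\int F\beta'\,dm .
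\]
All translates of $\beta_0$ by $L\times L$ are cutoffs. Hence the finite measure $\Theta_*(\beta_0m)$ is $L^\circ$-invariant. If $\int F\beta_0\,dm=0$, then the same holds for every translate of $\beta_0$ by $1\times L$. Integrating over $L$ gives $\int F\,dm=0$.
\end{proof}

\section{Straightening the quasi-isometries}\label{S:straight}

The aim of this section is the following statement.

\begin{prop}\label{P:straight}
Suppose that $M$ is admissible. Then there is $R<\infty$ such that for every $(p,q,C)\in\Omega$ there is $g\in L$ with
\[
   d_X(gx,y)\le R\qquad\text{for all }(x,y)\in C.
\]
\end{prop}

We first recall the results to be used. For a rank one factor $X_i$, let $d_i$ be the visual metric on $\partial X_i$ seen from a base point, with the curvature scaled to have maximum $-1$. Let $\theta$ be the visual measure and $Q$ the volume entropy. The space $\partial^2X_i$ of pairs of distinct points carries the isometry invariant measure
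\[
   d\lambda(\xi,\eta)=d_i(\xi,\eta)^{-2Q}\,d\theta(\xi)\,d\theta(\eta).
\]
The cross-ratio of four distinct points is
\[
   [\xi_1,\xi_2,\xi_3,\xi_4]=\frac{d_i(\xi_1,\xi_3)\,d_i(\xi_2,\xi_4)}{d_i(\xi_1,\xi_4)\,d_i(\xi_2,\xi_3)}.
\]
A map which preserves it is called \emph{M\"obius}.

\begin{itemize}
\item[(F1)] (Kleiner--Leeb \cite[\S1.1]{KL}.) A quasi-isometry of $X$ is at bounded distance from a product of quasi-isometries $X_i\to X_{\sigma(i)}$, where $\sigma$ is a permutation and $X_{\sigma(i)}$ is isometric to $X_i$. On factors of rank at least two these maps can be taken to be isometries. All bounds depend only on $X$ and the quasi-isometry constants.

\item[(F2)] A quasi-isometry between rank one factors extends to a quasi-M\"obius homeomorphism of the boundaries. If the extension is M\"obius, then it is the extension of an isometry (Bourdon \cite{Bo}). By the Morse lemma, the distance from the quasi-isometry to this isometry is then bounded in terms of the constants.

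\item[(F3)] If $X_i$ is not a hyperbolic plane, then quasi-M\"obius homeomorphisms of $\partial X_i$ preserve the measure class of $\theta$ (see \cite{Pa} and \cite[\S7]{HK}).

\item[(F4)] (Moore; see \cite[\S2.2]{Z1}.) Suppose that $L_i$ preserves a finite measure on a standard Borel space $Z$. Then every $L_i$-invariant measurable function on $Z\times\partial^2X_i$ is a.e.\ independent of the second variable. The reason is that $L_i$ is transitive on $\partial^2X_i$ with non-compact stabilizers.
\end{itemize}

Let $\omega$ be a tight triple and $X_i$ a rank one factor. By (F1) and (F2), $\phi_\omega$ induces a quasi-M\"obius homeomorphism $\psi^i_\omega:\partial X_i\to\partial X_{\sigma(i)}$. For a quadruple $\xi$ of distinct points of $\partial X_i$ put $b^i_\omega(\xi)=\log[\psi^i_\omega(\xi)]$. Then
\begin{equation}\label{e:equiv}
   b^i_{\omega\cdot(l,l')}(\xi)=b^i_\omega(l_i\xi)\qquad\text{for } l=(l_1,\dots,l_k)\in L^\circ,\ l'\in L .
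\end{equation}

Suppose that $\omega_n\to\omega$. The quasi-isometries $\phi_{\omega_n}$ have common constants and converge pointwise to $\phi_\omega$ up to the error $r$. So they eventually induce the same permutation $\sigma$ as $\phi_\omega$. By the Morse lemma, $\psi^i_{\omega_n}\to\psi^i_\omega$ uniformly. In particular $b^i_{\omega_n}\to b^i_\omega$ locally uniformly.

By (F1), (F2) and Lemma~\ref{L:tight}, Proposition~\ref{P:straight} follows from the next two lemmas.

\begin{lem}\label{L:rankone}
If $X_i$ has rank one and is not a hyperbolic plane, then $\psi^i_\omega$ is M\"obius for every $\omega\in\Omega$.
\end{lem}

\begin{proof}
Every $\omega\in\Omega$ lies in one of the spaces $\Omega_{12}$. By the continuity just noted, it suffices to treat $m$-a.e.\ $\omega\in\Omega_{12}$.

Let $Z$ be the space of Radon measures on $\partial^2X_i$, on which $L^\circ$ acts by pullback through $L_i$. The map $\Theta(\omega)=(\psi^i_\omega)^*\lambda$ is continuous in each chart, and it is equivariant in the sense of Lemma~\ref{L:coupling}. Let $\kappa$ be the resulting finite invariant measure on $Z$. By (F3), $\kappa$-a.e.\ $\zeta\in Z$ is absolutely continuous with respect to $\lambda$. The density $d\zeta/d\lambda$ is an $L_i$-invariant measurable function on $Z\times\partial^2X_i$. By (F4), $\kappa$-a.e.\ $\zeta$ is a constant multiple of $\lambda$.

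So for a.e.\ $\omega$ the map $\psi=\psi^i_\omega$ satisfies $\psi^*\lambda=c\lambda$ with $c>0$. Writing $\psi^*\theta=J\theta$, we get
\[
   c\cdot d_{\sigma(i)}(\psi\xi,\psi\eta)^{2Q}=J(\xi)\,J(\eta)\,d_i(\xi,\eta)^{2Q}
\]
for a.e.\ $(\xi,\eta)$. The factors $c$ and $J$ cancel in the cross-ratio. Hence $\psi$ preserves the cross-ratio of almost every quadruple, and by continuity that of every quadruple.
\end{proof}

\begin{lem}\label{L:plane}
If $X_i$ is a hyperbolic plane and $M$ is admissible, then $\psi^i_\omega$ is M\"obius for every $\omega\in\Omega$.
\end{lem}

\begin{proof}
When $d(q(o),q'(o))<\delta_0$, we write $\langle q,q'\rangle$ for the tight triple given by the component through $(o,o)$. Fix $\omega=(p,q_0,C)\in\Omega$ and a quadruple $\xi$ in $\partial X_i$. Consider the compact set
\[
   B=\{q\in P\mid d(p(o),q(o))\le\delta_0/2\},
\]
and the following continuous functions on $L_i$:
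\[
   f(l)=b^i_\omega(l\xi),\qquad f_q(l)=b^i_{\langle p,q\rangle}(l\xi)\quad(q\in B).
\]
They are bounded because the boundary maps are quasi-M\"obius. We shall show that $f$ is almost periodic.

\emph{Step 1: every left translate of $f$ equals $f_q$ for some $q\in B$.}
Let $u\in L_i$. Admissibility, applied to the point $pu$, gives $v_n\in L_i'$ with $puv_n\to p$. By \eqref{e:propagate} and the choice of $\delta_1$, there are $g_n\in L$ such that $(uv_no,g_no)$ is a $(\delta_0/2)$-close point of $C$. Along a subsequence $q_0g_n$ converges to some $q\in B$, and then $\omega\cdot(uv_n,g_n)\to\langle p,q\rangle$. The elements $v_n$ act trivially on $X_i$, so \eqref{e:equiv} gives $f(ul)=f_q(l)$ for all $l\in L_i$.

\emph{Step 2: if $q_n\to q$ in $P$ and $X_j$ has rank one, then
\[
   b^j_{\langle q,q_n\rangle}(l\eta)\to\log[\eta]
\]
uniformly for $l\in L_j$ and for $\eta$ in a compact set of quadruples.}
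Take any sequence $l_n\in L_j$. By \eqref{e:propagate} there are $g_n\in L$ such that
\[
   \langle q,q_n\rangle\cdot(l_n,g_n)=\langle ql_n,q_ng_n\rangle
   \quad\text{and}\quad d(q(l_no),q_n(g_no))\to0 .
\]
Every subsequence of these triples has a further subsequence converging to some $\langle \bar q,\bar q'\rangle$ with $\bar q(o)=\bar q'(o)$. By \eqref{e:lift}, the component of this limit contains the graph of an isometry. So its function $b^j$ is $\eta\mapsto\log[\eta]$. The claim follows from \eqref{e:equiv} and the continuity of $b^j$.

\emph{Step 3: the map $q\mapsto f_q$ is continuous on $B$ for the supremum norm.}
Let $q_n\to q$ in $B$, and let $c$ be a path in $X$ starting at $o$. For large $n$, two applications of Lemma~\ref{L:follow} give paths $c'$ and $c''$ starting at $o$ such that
\[
   d(p\circ c,\,q\circ c')<\eps_0/2,\qquad d(q\circ c',\,q_n\circ c'')<\eps_0/2
\]
at all times. The pairs $(c,c')$, $(c',c'')$ and $(c,c'')$ then lie in the components through $(o,o)$ of the respective sets $W$. Hence $\phi_{\langle p,q_n\rangle}$ is at bounded distance from $\phi_{\langle q,q_n\rangle}\circ\phi_{\langle p,q\rangle}$. Writing $\psi=\psi^i_{\langle p,q\rangle}:\partial X_i\to\partial X_j$, we obtain
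\[
   f_{q_n}(l)=b^j_{\langle q,q_n\rangle}(\psi(l\xi)),\qquad f_q(l)=\log[\psi(l\xi)].
\]
Since $\psi$ is quasi-M\"obius, the quadruples $\psi(l\xi)$ with $l\in L_i$ lie in the $L_j$-orbit of a compact set. By Step 2, $f_{q_n}\to f_q$ uniformly.

By Steps 1 and 3, the left translates of $f$ lie in a norm compact set, so $f$ is almost periodic. The group $L_i\cong\PSL_2(\R)$ has no non-trivial finite-dimensional unitary representations. Hence $f$ is constant.

As $\xi$ was arbitrary, $\psi^i_\omega\, l\,(\psi^i_\omega)^{-1}$ is M\"obius for every $l\in L_i$. So conjugation by $\psi^i_\omega$ is a continuous isomorphism $L_i\to L_{\sigma(i)}$, and such an isomorphism is induced by an isometry $g$. Then $g^{-1}\psi^i_\omega$ commutes with $L_i$, and is therefore the identity.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

A space $\Gamma\bs(X\times T)$ as in the theorem is equicontinuous, since it has an atlas whose transverse changes of coordinates are restrictions of isometries of $T$. For the converse, assume that $M$ is connected, admissible and equicontinuous. We use the \emph{uniform distance}
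\[
   D(p,q)=\sup_{x\in X}d(p(x),q(x)),
\]
which is an $L$-invariant metric on $P$. The notation $p_n\to p$ still refers to locally uniform convergence.

\begin{lem}\label{L:uniform}
\begin{itemize}
\item[(a)] Let $q\in P$ and $g\in L$. If $D(q,qg)\le4\eps_0$ and $d_X(x,gx)<r$ for some $x$, then $g=1$.
\item[(b)] If $p_n\to p$ in $P$, then there are $g_n\to1$ in $L$ with $D(p,p_ng_n)\to0$.
\item[(c)] Closed balls of radius $\eps_0$ in $(P,D)$ are compact.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{e:gap}, the continuous function $x\mapsto d_X(x,gx)$ takes no value in $[r,4r]$. So it is bounded by $r$, and $g=1$.

(b) Let $C_n$ be the component of $W(p,p_n)$ through $(o,o)$. For large $n$ we have $(p,p_n,C_n)\in\Omega$. Let $g_n$ be the isometry given by Proposition~\ref{P:straight}. By \eqref{e:converge}, each point $(x,x)$ lies in $C_n$ for large $n$. So the sequence $g_n$ is bounded, and each of its limit points is within $R$ of the identity. Thus $g_n\to1$.

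Suppose that along a subsequence $d(p(x_n),p_n(g_nx_n))\ge\eps>0$ for some points $x_n=l_no$, where $l_n\in L$. Put
\[
   (p_n',q_n',C_n')=(p,p_n,C_n)\cdot(l_n,g_nl_n).
\]
Then $d(p_n'(o),q_n'(o))\ge\eps$, and $d_X(x,y)\le R$ for all $(x,y)\in C_n'$. By \eqref{e:propagate} there are points $(o,y_n)\in C_n'$ with $d(p_n'(o),q_n'(y_n))\to0$. Pass to a subsequence along which $p_n'\to p'$, $q_n'\to q'$ and $y_n\to y$. Then $p'(o)=q'(y)$, so by \eqref{e:lift} we have $p'=q'g$ for some $g\in L$ with $go=y$.

The graph of $g$ lies in the component of $W(p',q')$ through $(o,y)$. By \eqref{e:modulus}, $(o,y)\in C_n'$ for large $n$. So by \eqref{e:converge}, each point $(x,gx)$ lies in $C_n'$ for large $n$. Therefore $g$ is within $R$ of the identity, and $g=1$. This gives $p'(o)=q'(o)$, a contradiction.

(c) Let $D(p,q_n)\le\eps_0$. Along a subsequence $q_n\to q$, and $D(p,q)\le\eps_0$. By (b) there are $g_n\to1$ with $D(q,q_ng_n)\to0$. For large $n$ we have $D(q_n,q_ng_n)\le4\eps_0$, so $g_n=1$ by (a). Hence $D(q,q_n)\to0$.
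\end{proof}

By a \emph{chain} we mean a finite sequence in $P$ whose consecutive terms are at $D$-distance less than $\eps_0/2$. Being joined by a chain is an equivalence relation on $P$. Its classes are open and closed in $(P,D)$, and they are permuted by $L$. Let $T$ be one of these classes, and put
\[
   \Gamma=\{\gamma\in L\mid T\gamma=T\},\qquad \gamma\cdot t=t\gamma^{-1}.
\]

Give $T$ the metric $D_T$ defined as the infimum of the lengths of chains. We have $D_T\ge D$, with equality when $D<\eps_0/2$, and $\Gamma$ acts on $T$ by isometries. The metric $D_T$ is proper. Indeed, a chain of length at most $\ell$ can be shortened, by deleting terms, until any two consecutive steps have total length at least $\eps_0/2$. It then has at most $4\ell/\eps_0+1$ steps. On the other hand, by Lemma~\ref{L:uniform}(c) the $(\eps_0/2)$-neighborhood of a compact subset of $T$ is relatively compact.

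Suppose that $\gamma\in\Gamma$ satisfies $d_X(x,\gamma x)<r$ and $D_T(t,\gamma\cdot t)\le4\eps_0$ for some $(x,t)$. Then $\gamma=1$ by Lemma~\ref{L:uniform}(a). So $\Gamma$ acts freely and properly discontinuously on the proper metric space $X\times T$.

Consider the continuous map
\[
   \pi:X\times T\to M,\qquad \pi(x,t)=t(x).
\]
It is $\Gamma$-invariant, and on each set $X\times\{t\}$ it is a Riemannian covering of a leaf. It has three further properties.

\emph{Its fibers are the $\Gamma$-orbits.} If $t(x)=t'(x')$, then by \eqref{e:lift} we have $t=t'\gamma$ for some $\gamma\in L$ with $\gamma x=x'$. The classes $T$ and $T\gamma$ meet, so $\gamma\in\Gamma$, and $(x',t')=\gamma\cdot(x,t)$.

\emph{It is open.} Let $z_n\to t(x)$ in $M$. Since evaluation at $x$ is open, there are $p_n\to t$ with $p_n(x)=z_n$. By Lemma~\ref{L:uniform}(b) there are $g_n\to1$ such that $t_n=p_ng_n$ satisfies $D(t,t_n)\to0$. For large $n$ we have $t_n\in T$ and $z_n=\pi(g_n^{-1}x,t_n)$, and $(g_n^{-1}x,t_n)$ converges to $(x,t)$.

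\emph{It is onto.} The images of the maps $\pi$ attached to the various classes $T$ are open and cover $M$. By \eqref{e:lift}, any two of these images are equal or disjoint. Since $M$ is connected, they all equal $M$.

So $\pi$ induces a homeomorphism $\Gamma\bs(X\times T)\to M$ which maps each leaf isometrically onto a leaf. This proves Theorem~\ref{T:main}. \qed

\section{Proofs of Theorem~\ref{T:arith} and Corollaries~\ref{C:dichotomy} and \ref{C:effros}}\label{S:arith}

\subsection*{Proof of Theorem~\ref{T:arith}}
A minimal space is connected, so Theorem~\ref{T:main} gives $M\cong\Gamma\bs(X\times T)$. By minimality the $\Gamma$-orbits in $T$ are dense. Let $G$ be the closure of the image of $\Gamma$ in $\Isom(T)$. Since $T$ is proper, $G$ is a second countable locally compact group acting properly on $T$. Its orbits are closed and dense, so $T=G/H$ with $H$ compact.

The group $L\times G$ acts properly and transitively on $X\times T$, and $\Gamma$ acts there properly discontinuously and cocompactly. Hence $\Gamma$ is a cocompact lattice in $L\times G$. It projects injectively to $L$ and densely to $G$ by construction. This proves (a).

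The image of $H$ in the totally disconnected group $G/G^\circ$ lies in a compact open subgroup. Let $G_1\subset G$ be the preimage of that subgroup. The translates of the open set $G_1/H$ partition $G/H$. The group $\Gamma$ permutes them transitively, and the stabilizer of $G_1/H$ is $\Gamma_1=\Gamma\cap(L\times G_1)$. So we may replace $(G,\Gamma)$ by $(G_1,\Gamma_1)$ and assume that $G/G^\circ$ is compact. By the Gleason--Yamabe theorem, $G$ then has a compact normal subgroup whose quotient $E$ is a Lie group with finitely many components. The group $\Gamma$ is a cocompact lattice in $L\times E$.

Let $A$ be the kernel of the map from $E^\circ$ onto its largest center-free semisimple quotient without compact factors. We recall the standard argument that $\Gamma$ has discrete image in $L\times E/A$. Put $\Gamma^\circ=\Gamma\cap(L^\circ\times E^\circ)$. Let $U$ be the closure of the image of $\Gamma^\circ$ in the quotient of $L^\circ\times E^\circ$ by its solvable radical. By Auslander's theorem \cite[8.24]{Ra}, $U^\circ$ is solvable. The Lie algebra of $U^\circ$ is normalized by $\Gamma^\circ$. By Borel's density theorem its projection to the sum of the non-compact simple factors is an ideal, and hence is zero. So after dividing further by the compact simple factors, the image of $\Gamma^\circ$ is a lattice in a connected semisimple group without compact factors. Such a lattice has discrete image in the adjoint group \cite[Ch.~V]{Ra}.

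It follows that $\Gamma A$ is closed, so $\Gamma\cap A$ is cocompact in $A$. But $\Gamma\cap A$ is trivial, because $\Gamma$ injects into $L$. Hence $A$ is compact. Its preimage $N$ in $G$ satisfies (b).

A lattice in $L^\circ\times S^\circ$ has a finite index subgroup which is a product of irreducible lattices in subproducts \cite[Ch.~V]{Ra}. None of these subproducts lies in $S^\circ$, because $\Gamma$ is dense in $S$. So a subproduct which involves a factor of $S^\circ$ has at least two non-compact simple factors. The corresponding lattice is arithmetic by the theorem of Margulis \cite[Ch.~IX]{Ma}. This proves (c). \qed

\subsection*{Proof of Corollary~\ref{C:dichotomy}}
The space $M$ is admissible, so Theorem~\ref{T:arith} applies. If $S^\circ$ is trivial, then $G$ is compact and (a) holds.

Otherwise, since $L^\circ$ is simple, there is only one subproduct in Theorem~\ref{T:arith}(c). So $\Gamma$ is irreducible and arithmetic. Let $H'$ be a maximal compact subgroup of $G$ containing $H$. It contains $N$, and $G/H'=Y$. The projection $G/H\to G/H'$ induces a map of $M$ onto $\Gamma\bs(X\times Y)$. Its fibers are the quotients of $H'/H$ by the finite stabilizers in $\Gamma$ of points of $X\times Y$. \qed

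\subsection*{Proof of Corollary~\ref{C:effros}}
A homeomorphism is foliated if it and its inverse take leafwise paths to leafwise paths. A uniform limit of leafwise paths is leafwise. So the foliated homeomorphisms form a closed subgroup of the Polish group of all homeomorphisms of $M$.

As in \cite{CH}, we apply the theorem of Effros \cite{Ef} to the transitive action of this group on the compact space $M$. It says that for every $\eps>0$ there is $\delta>0$ such that any point can be taken to any $\delta$-close point by a foliated homeomorphism $h$ moving all points by less than $\eps$. Taking $c'=h\circ c$, we obtain the conclusion of Lemma~\ref{L:follow}.

That lemma was the only use of equicontinuity in the proof of Theorem~\ref{T:main}. Hence $M\cong\Gamma\bs(X\times T)$. In particular $M$ is equicontinuous, and Theorem~\ref{T:arith} applies when $M$ is minimal. \qed

\end{document}
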